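# The generalized Malcev identities are the semilinear components of the Jacobi identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque and Okubo proved that Lie algebras with an action of $S_3$ are coordinatized by generalized Malcev algebras, and that every generalized Malcev algebra occurs. We give a short proof of both directions at once. We regard the 3-cycle as a scalar instead of diagonalizing it. The Jacobi identity then needs to be expanded only twice, and the axioms are its linear and antilinear components. The method also works over any commutative ring in which 3 is invertible.

## 1. The theorem

Let $k$ be a field of characteristic $\ne2,3$. Dimensions are arbitrary.

Let $M$ be a vector space with an anticommutative product $x\cdot y$ and a trilinear product $\{x,y,z\}=L(x,y)z$. It is a *generalized Malcev algebra* [EO1] if the following five expressions vanish identically:

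$$
\begin{aligned}
A(x,y,z)&=(x\cdot y)\cdot z-L(x,z)y+L(y,z)x,\\
B(a,b,x,y)&=L(a,b)(x\cdot y)+(L(b,a)x)\cdot y+x\cdot(L(b,a)y),\\
C(a,b,x,y)&=[L(a,b),L(x,y)]-L(L(a,b)x,y)+L(x,L(b,a)y),\\
E(x,y,z)&=L(x\cdot y,z)+L(y\cdot z,x)+L(z\cdot x,y),\\
F(x,y,z)&=L(z,x\cdot y)+L(x,y\cdot z)+L(y,z\cdot x).
\end{aligned}
$$

The group $S_3$ is generated by $\varphi=(123)$ and $\tau=(12)$. Its irreducible modules are the trivial module $U=ku$, the sign module $U'=ku'$, and the plane $W\subset k^3$ with basis $w_+=(-1,-1,2)$, $w_-=(3,-3,0)$. As in [EO1], fix a commutative product $\bullet$, a symmetric form $(\,|\,)$, an alternating form $\langle\,|\,\rangle$ and a product $\diamond$ with unit $u$ by

$$
\begin{gathered}
w_+\bullet w_+=w_+,\qquad w_+\bullet w_-=-w_-,\qquad w_-\bullet w_-=-3w_+,\\
(w_+|w_+)=2,\qquad (w_+|w_-)=0,\qquad (w_-|w_-)=6,\qquad \langle w_-|w_+\rangle=1,\\
u'\diamond u'=-12u,\qquad u'\diamond w_+=2w_-,\qquad u'\diamond w_-=-6w_+.
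\end{gathered}\tag{1}
$$

These maps are equivariant when the two forms are read as maps to $U$ and $U'$, respectively. They realize the standard isomorphisms $W\otimes W\cong W\oplus U\oplus U'$, $\;U'\otimes U'\cong U$ and $U'\otimes W\cong W$.

By Maschke's theorem and Schur's lemma, a Lie algebra on which $S_3$ acts by automorphisms therefore has the form

$$
\mathfrak g=(U\otimes\mathfrak d^+)\oplus(U'\otimes\mathfrak d^-)\oplus(W\otimes M),\tag{2}
$$

with bracket

$$
\begin{aligned}
{}[v_1\otimes d_1,v_2\otimes d_2]&=(v_1\diamond v_2)\otimes[d_1,d_2],\\
[v_1\otimes d_1,\alpha\otimes x]&=(v_1\diamond\alpha)\otimes d_1(x),\\
[\alpha\otimes x,\beta\otimes y]&=(\alpha|\beta)\,u\otimes d^+_{x,y}+\langle\alpha|\beta\rangle\,u'\otimes d^-_{x,y}+(\alpha\bullet\beta)\otimes(x\cdot y).
\end{aligned}\tag{3}
$$

Here each $v_i\otimes d_i$ lies in $u\otimes\mathfrak d^+$ or $u'\otimes\mathfrak d^-$, while $\alpha,\beta\in W$ and $x,y\in M$. The maps $[d_1,d_2]$, $d_1(x)$, $d^\pm_{x,y}$ and $x\cdot y$ are bilinear. Anticommutativity of the bracket makes $d^+_{x,y}$ and $x\cdot y$ skew-symmetric and $d^-_{x,y}$ symmetric.

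**Theorem 1** (Elduque–Okubo [EO1, Theorem 3.9]).

(a) *Let $S_3$ act by automorphisms on a Lie algebra $\mathfrak g$, written as in (2) and (3). Then $M$ is a generalized Malcev algebra under $x\cdot y$ and $\{x,y,z\}=d^+_{x,y}(z)+d^-_{x,y}(z)$.*

(b) *Conversely, let $M$ be a generalized Malcev algebra. Let $\mathfrak d^\pm\subseteq\mathfrak{gl}(M)$ be the span of the operators $d^\pm_{x,y}=\frac12\bigl(L(x,y)\mp L(y,x)\bigr)$. Then $\mathfrak d^++\mathfrak d^-$, which is the span of the $L(x,y)$, is a Lie subalgebra of $\mathfrak{gl}(M)$. The space (2) with the bracket (3) is a Lie algebra, and $S_3$ acts on it by automorphisms through $U$, $U'$ and $W$.*

## 2. Earlier work and what is new

The case $\mathfrak d^-=0$, which gives Malcev algebras, is due to Mikheev [M] and Grishkov [Gri].

The proof of the general case in [EO1] extends the ground field, diagonalizes $\varphi$ and renormalizes (1). It evaluates the Jacobi identity on seven kinds of triples, and then recombines six relations for $d^+$ and $d^-$ to obtain $B=C=0$. This proves (a). Part (b) is left to the reader as a computation. Remark 3.18 of [EO1] restates the construction in terms of the eigenspaces of $\varphi$ when $k$ contains a primitive cube root of unity. The sequel [EO2] also uses an eigenspace to treat the dicyclic group of order 12. I know of no other treatment of the general case.

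The new contribution is the pair of formulas (5) and (6) below. They hold for arbitrary products on $M$, and they write the Jacobiator as a sum of the five axioms in such a way that no cancellation is possible. This has three consequences.

- One computation proves both (a) and (b).
- The Lie algebra stays over $k$, and there are no cases indexed by eigenvalues.
- The computation never separates $d^+$ from $d^-$, so nothing has to be recombined.

Since the computation never divides by 2, the correspondence also extends to characteristic 2 and to rings (Section 5).

Several of the underlying ideas are classical. Building a Lie algebra from operators and vectors goes back to Nomizu [N] and Yamaguti [Y]. Viewing an automorphism of order three as a complex structure is standard for 3-symmetric spaces [Gra]. Extending a triple product sesquilinearly and skew-symmetrizing it is standard for Jordan triple systems [B]. The identification of $W$ with a quadratic algebra appears in [EO1], where it is used to construct examples. The skew-symmetrized product also appears there, in Remark 5.4, as an application of Theorem 1. No result from these sources is used below.

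## 3. Two expansions of the Jacobi identity

In this section $M$ carries any anticommutative product and any trilinear product.

Let $K=k[t]/(t^2+t+1)$, let $\omega$ be the class of $t$, and define conjugation by $\bar\omega=\omega^2$. The ring $K$ need not be a field. The element $s=\omega-\bar\omega$ satisfies $\bar s=-s$ and $s^2=-3$, so it is a unit.

A map of several variables between $K$-modules has *type* $(\pm\cdots\pm)$ if it is $K$-linear in the variables marked $+$ and antilinear in those marked $-$.

**Lemma 2.** *If a sum of maps of pairwise different types is zero, then each of them is zero.*

*Proof.* Let $P$ and $Q$ be the sums of the terms that are linear and antilinear, respectively, in the first variable. Multiplying that variable by $\omega$ turns $P+Q=0$ into $\omega P+\bar\omega Q=0$. Hence $sP=0$, so $P=Q=0$. Repeat with the other variables. ∎

Put $N=K\otimes M$, and extend operators on $M$ to $K$-linear operators on $N$. Extend the two products to $N$ by

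$$
(\alpha x)\cdot(\beta y)=\bar\alpha\bar\beta\,(x\cdot y),\qquad
L(\alpha x,\beta y)=\alpha\bar\beta\,L(x,y)\qquad(\alpha,\beta\in K,\ x,y\in M).\tag{4}
$$

The five expressions of Section 1 now make sense on $N$. By (4), all the terms in any one of them have the same type:

| $A(x,y,z)$ | $B(a,b,x,y)$ | $C(a,b,x,y)$ | $E(x,y,z)$ | $F(x,y,z)$ |
|:-:|:-:|:-:|:-:|:-:|
| $(++-)$ | $(+---)$ | $(+-+-)$ | $(---)$ | $(+++)$ |

Since $M$ spans $N$ over $K$, each expression vanishes on $N$ if and only if it vanishes on $M$.

Put $D(x,y)=L(x,y)-L(y,x)$. Make $\mathfrak a=\operatorname{End}_K(N)\oplus N$ an anticommutative $k$-algebra by

$$
[h,h']=hh'-h'h,\qquad [h,x]=hx,\qquad [x,y]=D(x,y)+x\cdot y,
$$

for operators $h,h'$ and $x,y\in N$. Its Jacobiator

$$
J(p,q,r)=[[p,q],r]+[[q,r],p]+[[r,p],q]
$$

is alternating. It vanishes when at least two arguments are operators, by the definition of the commutator. Let $D(N,N)$ be the $k$-span of the operators $D(x,y)$, and put $\mathfrak a_0=D(N,N)\oplus N$.

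**Proposition 3.** *$M$ is a generalized Malcev algebra if and only if $J$ vanishes on the subspace $\mathfrak a_0$. In that case $\mathfrak a_0$ is closed under the bracket, and so is a Lie algebra.*

*Proof.* Only two kinds of triples need to be considered.

*Three vectors.* For $x,y,z\in N$, with all sums cyclic,

$$
J(x,y,z)=\sum\bigl((x\cdot y)\cdot z+L(x,y)z-L(y,x)z+L(x\cdot y,z)-L(z,x\cdot y)\bigr).
$$

Since $\sum L(x,y)z=\sum L(y,z)x$ and $\sum L(y,x)z=\sum L(x,z)y$, this says

$$
J(x,y,z)=A(x,y,z)+A(y,z,x)+A(z,x,y)+E(x,y,z)-F(x,y,z).\tag{5}
$$

In the variables $(x,y,z)$, the summands have the five different types

$$
(++-),\quad(-++),\quad(+-+),\quad(---),\quad(+++).
$$

*One operator and two vectors.* Let $h=D(a,b)$ with $a,b\in N$. Skew-symmetrizing the definitions of $B$ and $C$ in $a,b$ gives

$$
\begin{aligned}
h(x\cdot y)-(hx)\cdot y-x\cdot(hy)&=B(a,b,x,y)-B(b,a,x,y),\\
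[h,L(x,y)]-L(hx,y)-L(x,hy)&=C(a,b,x,y)-C(b,a,x,y).
\end{aligned}
$$

Now $-J(h,x,y)=[h,[x,y]]-[hx,y]-[x,hy]$, and $[x,y]=x\cdot y+L(x,y)-L(y,x)$. Therefore

$$
\begin{aligned}
-J(D(a,b),x,y)={}&B(a,b,x,y)-B(b,a,x,y)\\
&+C(a,b,x,y)-C(b,a,x,y)\\
&-C(a,b,y,x)+C(b,a,y,x).
\end{aligned}\tag{6}
$$

In the variables $(a,b,x,y)$, the summands have the six different types

$$
(+---),\quad(-+--),\quad(+-+-),\quad(-++-),\quad(+--+),\quad(-+-+).
$$

By Lemma 2, the left sides of (5) and (6) vanish identically if and only if $A,B,C,E,F$ do. This proves the equivalence.

When they vanish, the operator component of $J(h,x,y)=0$ reads

$$
[h,D(x,y)]=D(hx,y)+D(x,hy).
$$

Hence $\mathfrak a_0$ is closed under the bracket. ∎

## 4. Proof of Theorem 1

It remains to recognize (3) as the bracket of $\mathfrak a$.

Identify $W$ with $K$ by $w_+=1$ and $w_-=s$, so that $W\otimes M=N$. Then $\varphi$ acts as multiplication by $\omega$, and $\tau$ acts as conjugation. Evaluating on the basis $1,s$ shows that the first two lines of (1) say

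$$
\alpha\bullet\beta=\bar\alpha\bar\beta,\qquad
(\alpha|\beta)=\alpha\bar\beta+\bar\alpha\beta,\qquad
2s\,\langle\alpha|\beta\rangle=\alpha\bar\beta-\bar\alpha\beta .
$$

The third line says that $\diamond$ becomes multiplication in $K$ when $u$ and $u'$ are replaced by $1$ and $2s$.

In both parts of the theorem, $L(x,y)=d^+_{x,y}+d^-_{x,y}$ and $L(y,x)=-d^+_{x,y}+d^-_{x,y}$ as operators on $M$. So, for $x,y\in M$,

$$
D(\alpha x,\beta y)=\alpha\bar\beta\,L(x,y)-\bar\alpha\beta\,L(y,x)
=(\alpha|\beta)\,d^+_{x,y}+2s\,\langle\alpha|\beta\rangle\,d^-_{x,y}.\tag{7}
$$

Define a linear map $\pi$ from the space (2) to $\mathfrak a$ by

$$
\pi(u\otimes d^++u'\otimes d^-+n)=(d^++2s\,d^-)+n\qquad(n\in N),
$$

where $d^\pm$ on the right denotes the operator $x\mapsto d^\pm(x)$. The formulas just given show that $\pi$ preserves the brackets in the second and third lines of (3).

**Part (a).** For $h$ in the first two summands of (2), we have $\pi(h)=\operatorname{ad}h|_N$. Since $\mathfrak g$ is a Lie algebra, $\pi$ also preserves the brackets in the first line of (3). Thus $\pi$ is a homomorphism, and $J$ vanishes on its image. The image contains $N$ and every $D(x,y)=[x,y]-x\cdot y$, so it contains $\mathfrak a_0$. By Proposition 3, $M$ is a generalized Malcev algebra.

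**Part (b).** We have $\operatorname{End}_K(N)=\operatorname{End}_k(M)\oplus s\operatorname{End}_k(M)$, and (7) gives $D(N,N)=\mathfrak d^+\oplus s\,\mathfrak d^-$. So $\pi$ is a bijection onto $\mathfrak a_0$, which is a Lie algebra by Proposition 3. In particular $\mathfrak d^+\oplus s\,\mathfrak d^-$ is closed under commutators, which means that

$$
[\mathfrak d^+,\mathfrak d^\pm]\subseteq\mathfrak d^\pm,\qquad[\mathfrak d^-,\mathfrak d^-]\subseteq\mathfrak d^+ .
$$

Hence $\mathfrak d^++\mathfrak d^-$ is a Lie subalgebra of $\mathfrak{gl}(M)$, and the first line of (3) is well defined. The map $\pi$ preserves the brackets in that line because the commutator is $K$-bilinear. So the algebra defined by (2) and (3) is isomorphic to the Lie algebra $\mathfrak a_0$. Finally, $S_3$ acts by automorphisms because (3) is built from the equivariant maps (1). ∎

## 5. Complement: only 3 needs to be invertible

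This section is not needed for Theorem 1. Let $k$ be any commutative ring in which 3 is invertible, and read "anticommutative" as $x\cdot x=0$. Section 3 holds word for word, since it only inverts $s$. The decomposition (2) may fail, but the correspondence survives.

**Theorem 4.** *Let $S_3$ act by automorphisms on a Lie $k$-algebra $\mathfrak g$. Write $\mathfrak g=\mathfrak g^\varphi\oplus N$, where $N=\ker(1+\varphi+\varphi^2)$. Let $\omega$ act on $N$ as $\varphi$, and let $M$ be the set of $\tau$-fixed elements of $N$.*

*Then $N=K\otimes M$, and $M$ has a unique generalized Malcev algebra structure with the following property: for $x,y\in N$, the $N$-component of $[x,y]$ is $x\cdot y$, and the $\mathfrak g^\varphi$-component acts on $N$ as $D(x,y)$. Every generalized Malcev algebra over $k$ arises in this way.*

*Proof.* The map $\tau$ is antilinear on $N$. Each $n\in N$ is uniquely $p+\omega q$ with $p,q\in M$, namely with $q=s^{-1}(n-\tau n)$. So $N=K\otimes M$. The subalgebra $\mathfrak g^\varphi$ acts $K$-linearly on $N$. Define $x\cdot y$ and $D(x,y)$ on $N$ by the stated property.

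Every $k$-linear map $f$ between $K$-modules is the sum of a linear and an antilinear map:

$$
f(x)=s^{-1}\bigl(f(\omega x)-\bar\omega f(x)\bigr)+s^{-1}\bigl(\omega f(x)-f(\omega x)\bigr).
$$

So a $k$-bilinear map is a sum of components of types $(++),(+-),(-+),(--)$, and these are unique by Lemma 2. Multiplying both variables by $\omega$ multiplies the components by $\bar\omega,1,1,\omega$, respectively. The pairwise differences of $1,\omega,\bar\omega$ are units.

Since $\varphi$ is an automorphism, $(\omega x)\cdot(\omega y)=\omega(x\cdot y)$ and $D(\omega x,\omega y)=D(x,y)$. Hence $x\cdot y$ has type $(--)$, and $D$ has components only of types $(+-)$ and $(-+)$. Call the first of these $L$. Skew-symmetry of $D$ gives $D(x,y)=L(x,y)-L(y,x)$.

Since $\tau$ is an automorphism, $\tau(x\cdot y)=\tau x\cdot\tau y$ and $D(x,y)=\tau D(\tau x,\tau y)\tau$. Comparing components gives $L(x,y)=\tau L(\tau x,\tau y)\tau$. Thus both products restrict to $M$, are recovered from $M$ by (4), and are uniquely determined. The map $h+n\mapsto\operatorname{ad}h|_N+n$ is a homomorphism $\mathfrak g\to\mathfrak a$ whose image contains $\mathfrak a_0$. By Proposition 3, $M$ is a generalized Malcev algebra.

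Conversely, given a generalized Malcev algebra $M$, take $\mathfrak g=\mathfrak a_0$. Let $\varphi$ and $\tau$ act on $K\otimes M$ by $\omega$ and by conjugation, and let $\sigma\in S_3$ act on operators by $h\mapsto\sigma h\sigma^{-1}$. By (4) these maps are automorphisms of $\mathfrak a_0$, and the construction above returns $M$. ∎
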